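\documentclass[pra,preprint,amsmath,amssymb,letterpaper,aps,nofootinbib]{revtex4-1}

\DeclareMathOperator{\tr}{tr}
\newcommand{\no}[1]{{:}#1{:}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\cD}{\mathcal{D}}
\renewcommand{\thesection}{\arabic{section}}
\numberwithin{equation}{section}

\begin{document}

\title{A SHORT DERIVATION OF THE HIGHER CONSERVATION LAWS OF THE QUANTUM NON-LINEAR SCHR\"ODINGER EQUATION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the results of Davies and Korepin on the quantum non-linear Schr\"odinger equation. The contact boundary condition is written as a commutation relation, $[a,a']=ca^2$, and one product rule for ordered exponentials is applied three times. This gives the explicit conserved operators of all orders, the precise sense in which $H_4$ is not normally ordered, and the expansion of the transfer matrix with its quantum correction. No lattice, $R$-matrix, completeness theorem or square of a delta function is used.
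\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The quantum non-linear Schr\"odinger equation (QNLS) can be solved by the co-ordinate Bethe Ansatz \cite{LL} or by the quantum inverse scattering method (QISM) \cite{KBI}. Gutkin \cite{G85,G88} questioned whether the two methods lead to the same higher conservation laws, and whether these have the right classical limit. Davies and Korepin \cite{DK} answered both questions in the affirmative. They constructed $H_3$ and $H_4$, identified them in the QISM, and found that normal ordering fails both for $H_4$ and for the expansion of $A(\lambda)$. Our purpose is to prove these results by one short argument.

We first fix the model. The Bose field lives on the line or in a periodic box $[0,L]$, and the Hamiltonian is
\begin{equation}
H_2=\int dx\,\Psi_x^\dag\Psi_x+V,\qquad
V=c\int dx\,\Psi^{\dag2}\Psi^2=2c\sum_{j<k}\delta_{jk},
\end{equation}
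with $c>0$ and $\delta_{jk}=\delta(x_j-x_k)$. An $N$ particle state is a symmetric function $f$, determined by its values on $W=\{x_1\le\dots\le x_N\}$. We write $\partial_j$ for the distributional derivative of the symmetric function, and $d_j$ for the ordinary derivative inside $W$. Let $\cD$ consist of those $f$ which are smooth on $W$ up to the boundary, have bounded derivatives, and satisfy
\begin{equation}\label{bc}
(d_{j+1}-d_j-c)(d_jd_{j+1})^mf=0\quad\text{at }x_{j+1}=x_j,\qquad m\ge0 .
\end{equation}
In the box we also require
\begin{equation}\label{per}
(d_1^mf)(0,x_2,\dots,x_N)=(d_N^mf)(x_2,\dots,x_N,L),\qquad m\ge0 .
\end{equation}
The case $m=0$ of \eqref{bc} is the usual contact condition. A symmetric polynomial in $d_1,\dots,d_N$ is a polynomial in $d_jd_{j+1}$ and in derivatives tangent to the wall $x_j=x_{j+1}$. It therefore preserves \eqref{bc}. It also preserves \eqref{per}, and so acts on $\cD$.

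The space $\cD$ contains all smooth functions with compact support in the interior of $W$. It also contains the Bethe functions, which for distinct real $k_j$ are given on $W$ by \cite{Gaudin}
\begin{equation}\label{chi}
\chi=\prod_{j>l}(d_j-d_l+c)\,\det\bigl(e^{ik_mx_n}\bigr).
\end{equation}
Indeed, for this exponential sum the left side of \eqref{bc} is antisymmetric in $x_j,x_{j+1}$. In the box we impose the Bethe equations, which say that the sum is unchanged by $(x_1,\dots,x_N)\to(x_2,\dots,x_N,x_1+L)$; this gives \eqref{per}.

The classical integrals of motion are $H_0^\cl=\int\bar\psi\psi$, $H_1^\cl=\int\bar\psi\psi_x$ and
\begin{align}
H_2^\cl&=\int dx\,\bigl\{\bar\psi_x\psi_x+c\bar\psi^2\psi^2\bigr\},\qquad
H_3^\cl=\int dx\,\bigl\{\bar\psi\psi_{xxx}-\tfrac{3c}{2}\bar\psi^2(\psi^2)_x\bigr\},\nonumber\\
H_4^\cl&=\int dx\,\bigl\{\bar\psi_{xx}\psi_{xx}+2c(\bar\psi^2)_x(\psi^2)_x+c\bar\psi_x^2\psi^2+c\bar\psi^2\psi_x^2+2c^2\bar\psi^3\psi^3\bigr\}.\label{Hcl}
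\end{align}
Colons will denote normal ordering, and $H_0=N$. There are four statements to prove. Each holds on $\cD$, for every $N$, on the line and in the box.

\medskip\noindent\textbf{(A) Explicit conservation laws.} Put
\begin{equation}\label{Jn}
J_n=\sum_{M,S}\ \prod_{\{j,k\}\in M}c\,\delta_{jk}\ \prod_{l\in S}\partial_l ,
\end{equation}
where $M$ is a collection of disjoint pairs of labels, $S$ is a set of labels not used in $M$, and $2|M|+|S|=n$. Then $J_n$ acts on $\cD$ as the $n$th elementary symmetric polynomial in $d_1,\dots,d_N$. Hence the $J_n$ preserve $\cD$ and commute. By Newton's identities the operators $H_1=J_1$, $H_2=2J_2-H_1^2$ and
\begin{equation}\label{newton}
H_3=H_1^3-3H_1J_2+3J_3,\qquad H_4=H_1^4-4H_1^2J_2+2J_2^2+4H_1J_3-4J_4
\end{equation}
act as $\sum d_j$, $-\sum d_j^2$, $\sum d_j^3$ and $\sum d_j^4$. In particular $H_3\chi=i^3\sum k_j^3\,\chi$ and $H_4\chi=\sum k_j^4\,\chi$.

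\medskip\noindent\textbf{(B) Second quantised form.} For $n\le3$ we have $H_n=\no{H_n^\cl}$. The operator $H_4$ has the classical density \eqref{Hcl}, with all its coefficients, provided that $\Psi_x(x)^2$ is replaced by the split product $\Psi_x(x)\Psi_x(x+0)$. Splitting has no effect on a smooth classical field, so the quasi-classical limit is $H_4^\cl$.

Without splitting, the normally ordered expression diverges. Let $\rho\ge0$ be smooth, even, compactly supported and of integral one, and put $\kappa=\int\rho^2$. Let $f_\epsilon$ be $f$ convolved in each variable with $\epsilon^{-1}\rho(x/\epsilon)$. Then, as distributions,
\begin{equation}\label{div}
\no{H_4^\cl}\,f_\epsilon=H_4f-\frac{2c^2\kappa}{\epsilon}\sum_{j<k}\delta_{jk}f+o(1),\qquad\epsilon\to0 .
\end{equation}
This is the meaning of the formal relation $H_4=\no{H_4^\cl}+2c^2\sum\delta_{jk}^2$.

\medskip\noindent\textbf{(C) Agreement with the QISM.} Let $\lambda\to-i\infty$. On the line $A(\lambda)f$, and in the box $e^{-i\lambda L/2}\tau(\lambda)f$, has an asymptotic expansion $f+\sum_{m\ge0}\lambda^{-m-1}A_mf$ which is uniform in $x$. The coefficients are those of the formal series $\prod_j\bigl(1-ic/(\lambda+id_j)\bigr)$. They generate the $H_n$, and the first four are
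\begin{align}
A_0&=-icN,\qquad A_1=-cH_1-c^2\tbinom N2,\nonumber\\
A_2&=-icH_2+ic^2(N-1)H_1+ic^3\tbinom N3,\label{Am}\\
A_3&=cH_3+\tfrac{c^2}{2}H_1^2+c^2\bigl(\tfrac32-N\bigr)H_2+c^3\tbinom{N-1}2H_1+c^4\tbinom N4 .\nonumber
\end{align}

\noindent\textbf{(D) The quantum correction.} For $m\le2$ we have $A_m=\no{A_m^\cl}$, but
\begin{equation}\label{corr}
A_3=\no{A_3^\cl}-\frac{c^3}{2}\int dx\,\Psi^{\dag2}\Psi^2 .
\end{equation}

The corrections in \eqref{div} and \eqref{corr} are non-zero on every Bethe function with $N\ge2$. For $\chi(0,\dots,0)$ is an antisymmetric polynomial in the $k_j$ whose degree is that of the Vandermonde determinant, and its leading part shows it to be a non-zero multiple of that determinant. Thus $V\chi$ is a non-zero measure carried by the walls, and $\chi$ is an eigenfunction of neither $\no{H_4^\cl}$ nor $\no{A_3^\cl}$.

Our formulae differ from those printed in ref.~\cite{DK} in a few coefficients. The last term of $H_4^\cl$ carries $2c^2$. The last term of $A_2$, and the sign of $H_1^2$ in $A_3$, differ from eqs.~(1.15) and (1.16) there, but agree with its eq.~(4.25). The correction \eqref{corr} has the opposite sign to its eq.~(4.27); we check this sign in section~\ref{s5}.

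Much of what we use has a history. Ref.~\cite{DK} treats $J_2$, $J_3$, $J_4$ one at a time and handles $\delta^2$ formally. For (C) it uses the eigenvalues given by the algebraic Bethe Ansatz, together with completeness and, on the line, Gutkin's intertwining operators. Davies \cite{D90} continued the construction to all orders. The description of conserved operators as free differential operators with boundary conditions is Gutkin's \cite{G88}. The cancellation of $\delta(0)$ terms in $H_4$ is discussed in refs.~\cite{ODML,DH}.

The closest work to ours is that of Belousov and Derkachov \cite{BD}. They showed that a normally ordered exponential due to Tsvetkov \cite{Ts}, which is in effect the generating function of \eqref{Jn}, is a Baxter $Q$-operator. They obtained Baxter's equation by normal ordering its product with the monodromy matrix, using sources, and then making a gauge transformation. Triangularisation as a route to that equation goes back to refs.~\cite{Baxter,PG}. So neither \eqref{gen} nor \eqref{TQ} below is claimed as a new formula. The writing of a wave function as an ordered word, with contact conditions as algebraic relations, is borrowed from the matrix product ansatz \cite{AL,VC,MK}.

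The simplification comes from combining these ideas. On ordered words $Q$ acts by a linear substitution, so no product of operators has to be reordered, and (A), (B) and (C) become three cases of the same identity. We establish that identity in section~\ref{s2}, and deduce (A) and (B) in section~\ref{s3}. Section~\ref{s4} treats the transfer matrix, and section~\ref{s5} completes (C) and (D). The only result we quote is the classical expansion \eqref{logcl}, which defines the $A_m^\cl$.

\section{Boundary conditions and ordered products}\label{s2}

Fix $f\in\cD$, and let $a,a',a'',\dots$ be non-commuting symbols. For $x_1\le\dots\le x_N$ define
\begin{equation}\label{br}
\bigl\langle a^{(m_1)}(x_1)\cdots a^{(m_N)}(x_N)\bigr\rangle=(d_1^{m_1}\cdots d_N^{m_N}f)(x_1,\dots,x_N),
\end{equation}
and give the value zero to words of any other length. A \emph{density} is a polynomial in the symbols whose coefficients are smooth functions of $x$, or a $2\times2$ matrix of such polynomials. Power series are also allowed, since words longer than $N$ may be discarded. The bracket extends by linearity to products of densities whose arguments do not decrease from left to right. Differentiating with respect to one argument differentiates the corresponding density by the Leibniz rule.

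The conditions \eqref{bc} for $m=0,1$ may be differentiated along the wall. They then say that the relations
\begin{equation}\label{rel}
[a,a']=ca^2,\qquad [a',a'']=ca'^2,
\end{equation}
and their derivatives, may be used at any one point inside a bracket. In the same way \eqref{per}, applied one letter at a time, gives
\begin{equation}\label{cyc}
\langle Z(0)\,w\rangle=\langle w\,Z(L)\rangle
\end{equation}
for any ordered word $w$ and any scalar density $Z$ with periodic coefficients.

The ordered exponential of a density $X$ is
\begin{equation}
U_X=U_X(\alpha,\beta)=\sum_{n\ge0}\int_{\alpha<x_1<\dots<x_n<\beta}d^nx\,X(x_1)\cdots X(x_n).
\end{equation}
Inside a bracket the $n$th term is $O(C^n/n!)$, so we may differentiate term by term. For densities $X$, $Y$, $G$, differentiate $U_X(\alpha,x)G(x)U_Y(x,\beta)$ and integrate from $\alpha$ to $\beta$. The result is
\begin{equation}\label{prod}
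U_XG(\beta)-G(\alpha)U_Y=\int_\alpha^\beta dx\,U_X(\alpha,x)\,\bigl(G'+XG-GY\bigr)(x)\,U_Y(x,\beta).
\end{equation}
Every product here is ordered. The identity therefore holds inside a bracket, also after multiplication on the right by a density at $\beta$. If $G$ is invertible and $G'+XG=GY$ by virtue of \eqref{rel}, we conclude that
\begin{equation}\label{gauge}
\langle U_X\rangle=\bigl\langle G(\alpha)\,U_Y\,G(\beta)^{-1}\bigr\rangle .
\end{equation}
In the box we always take $[\alpha,\beta]=[0,L]$ and periodic coefficients. Then \eqref{cyc} moves the entries of $G(0)$ to the right end, and \eqref{gauge} gives
\begin{equation}\label{trace}
\langle\tr U_X\rangle=\langle\tr U_Y\rangle .
\end{equation}

It remains to connect brackets with operators. Let $\phi$ be a smooth function, periodic in the box, and with compact support inside $(\alpha,\beta)$ on the line. By polarisation, a symmetric distribution $g$ is determined by the numbers
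\begin{equation}
(\phi,g)=\frac1{N!}\int d^Nx\,\phi(x_1)\cdots\phi(x_N)\,g=\langle0|e^{\int\phi\Psi}|g\rangle ,
\end{equation}
where states are normalised by $\langle0|\Psi(x_1)\cdots\Psi(x_N)|g\rangle=g$. Clearly $(\phi,f)=\langle U_{\phi a}\rangle$. The coherent state on the left turns each $\Psi^\dag$ of a normally ordered operator $O$ into $\phi$. To compute $(\phi,Of)$ we therefore make this replacement, multiply by $e^{\int\phi\Psi}$, sort the commuting fields $\Psi$ by position, and write $a$ for $\Psi$. Derivatives of $\Psi$ or of $\Psi^2$ are distributional, and are first moved onto the factors $\phi$.

Finally, put
\begin{equation}
Q(s)=\prod_{j=1}^N(s-d_j),\qquad b=sa-a' .
\end{equation}
By \eqref{br}, replacing $f$ by $Q(s)f$ in the bracket of a word in $a$ is the same as replacing every letter $a$ by $b$. For example, $(\phi,Q(s)f)=\langle U_{\phi b}\rangle$.

\section{Conserved operators in the many particle sector}\label{s3}

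To prove (A) we take $G=e^{\phi a}$. The first relation \eqref{rel} gives $a^ra'=a'a^r+rc\,a^{r+1}$, and hence $(a^m)'=ma'a^{m-1}+c\binom m2a^m$. It follows that $G'=(\phi'a+\phi a'+\frac c2\phi^2a^2)G$, so that
\begin{equation}
G'+\phi b\,G=GY,\qquad Y=(s\phi+\phi')a+\tfrac c2\phi^2a^2 .
\end{equation}
On the line $G=1$ at both ends, and we use \eqref{gauge}. In the box we use \eqref{trace}. In both cases $(\phi,Q(s)f)=\langle U_Y\rangle$. Since $Y$ contains no derivative of $a$, and $f$ is symmetric, the ordering can now be forgotten:
\begin{equation}
\langle U_Y\rangle=\sum_{m+2r=N}\frac{c^r}{m!\,r!\,2^r}\int d^mx\,d^ry\,\prod_{i=1}^m(s\phi+\phi')(x_i)\prod_{j=1}^r\phi(y_j)^2\,f(x_1,\dots,x_m,y_1,y_1,\dots,y_r,y_r).
\end{equation}
The number of ways to choose $r$ disjoint pairs from $N$ labels is $N!/(m!\,r!\,2^r)$. Therefore
\begin{equation}\label{gen}
Q(s)f=\sum_M\ \prod_{\{j,k\}\in M}c\,\delta_{jk}\prod_{l\ \text{unpaired}}(s-\partial_l)\,f=\sum_{n=0}^N(-1)^ns^{N-n}J_nf .
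\end{equation}
Comparison of the powers of $s$ proves (A).

For (B) we take $X=Y=\phi a$. Write
\begin{equation}
\{Z\}=\int_\alpha^\beta dx\,\bigl\langle U_{\phi a}(\alpha,x)Z(x)U_{\phi a}(x,\beta)\bigr\rangle,\qquad DG=G'+\phi[a,G],
\end{equation}
so that $(\phi,\sum_jd_j^nf)=\{\phi a^{(n)}\}$. If the coefficients of $G$ vanish at the ends, or are periodic in the box, then \eqref{prod} and \eqref{cyc} give $\{DG\}=0$. In particular $\{u(a^2)'\}=-\{u'a^2\}$ for such a coefficient $u$, so $(a^2)'$ represents the distributional derivative $(\Psi^2)_x$. From \eqref{rel},
\begin{equation}
[a,a'']=c(a^2)',\qquad [a,a''']=c(a^2)''-ca'^2,\qquad [a,(a^2)']=2ca^3 .
\end{equation}
Now choose
\begin{align}
G_2&=\phi a'-\phi'a,\qquad G_3=\phi a''-\phi'a'+\phi''a+\tfrac c2\phi^2a^2,\nonumber\\
G_4&=\phi a'''-\phi'a''+\phi''a'-\phi'''a-c\phi^2(a^2)'-c\phi\phi'a^2 .
\end{align}
Substitution of the commutators gives
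\begin{align}
-\phi a''+DG_2&=-\phi''a+c\phi^2a^2,\nonumber\\
\phi a'''-DG_3&=-\phi'''a-\tfrac{3c}2\phi^2(a^2)',\label{dens}\\
\phi a''''-DG_4&=\phi''''a+2c(\phi^2)'(a^2)'+c\phi'^2a^2+c\phi^2a'^2+2c^2\phi^3a^3 .\nonumber
\end{align}
The right sides are the densities \eqref{Hcl}, with the derivatives in the quadratic terms moved onto $\phi$. Applying $\{\cdot\}$ to the first two lines proves $H_2=\no{H_2^\cl}$ and
\begin{equation}
H_3=\no{H_3^\cl}=\sum_j\partial_j^3-3c\sum_{j<k}\delta_{jk}(\partial_j+\partial_k).
\end{equation}
The cases $n=0,1$ hold by definition.

In the third line only the term $c\phi^2a'^2$ needs interpretation. By \eqref{br} its derivatives are taken inside $W$, before the two points meet. This is the split product of (B). Explicitly, let $F_{jk}$ be the pointwise derivative $\partial^2f/\partial x_j\partial x_k$, taken away from the walls. By symmetry it has the same limit on both sides of $x_j=x_k$, and the term contributes $2c\sum_{j<k}\delta_{jk}F_{jk}$ to $H_4f$. This proves the formula for $H_4$.

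The corresponding term of $\no{H_4^\cl}f_\epsilon$ is $2c\sum_{j<k}\delta_{jk}\partial_j\partial_kf_\epsilon$. All the other terms converge to their counterparts in $H_4f$, because their derivatives can be moved onto the test function and $f_\epsilon\to f$ uniformly. As $x_j$ increases, $\partial_kf$ jumps only at $x_j=x_k$, and by \eqref{bc} the jump is $-cf$. Hence
\begin{equation}
\partial_j\partial_kf=F_{jk}-c\,\delta_{jk}f .
\end{equation}
Smooth this identity and restrict it to the plane $x_j=x_k$. The first term tends to $F_{jk}$ boundedly and almost everywhere on the plane. The second becomes $-c\kappa/\epsilon$ times an average of $f$, with an even weight, over points of the plane within distance $O(\epsilon)$. This average is $f+O(\epsilon)$ everywhere, since $f$ is Lipschitz. It is $f+O(\epsilon^2)$ at each point lying on no other wall. Dominated convergence now gives \eqref{div}, and (B) is proved.

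\section{Trace identities}\label{s4}

Put $s=i\lambda$, so that $\lambda\to-i\infty$ means $s\to+\infty$, and suppose $s\ge1$. The QISM is built on the normal ordering of the classical transition matrix \cite{KBI}. After a transposition, a constant change of basis and the removal of a scalar factor, this is
\begin{equation}
T=\no{U_{\mathcal L}(\alpha,\beta)},\qquad \mathcal L=\begin{bmatrix}0&c\Psi^\dag\\ \Psi&-s\end{bmatrix}.
\end{equation}
In the box, $e^{-i\lambda L/2}\tau(\lambda)=\tr T$. On the line $A(\lambda)$ is the limit of $T_{11}$ as the interval grows, namely
\begin{equation}
A(\lambda)=\sum_{n\ge0}c^n\int_{x_1<y_1<\dots<x_n<y_n}d^nx\,d^ny\;e^{-s\sum(y_i-x_i)}\,\Psi^\dag(x_1)\cdots\Psi^\dag(x_n)\Psi(y_1)\cdots\Psi(y_n).
\end{equation}
The $n$th term selects $n$ of the $N$ co-ordinates and replaces each by an integration variable. Each replacement has weight at most $ce^{-s(y-x)}$, with $y>x$. In the box the same description applies to $T_{11}$ and $T_{22}$, with weights at most $c$. So in the supremum norm, uniformly for $s\ge1$,
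\begin{equation}\label{bound}
\|A(\lambda)\|\le(1+c)^N,\qquad\|\tr T\|\le2(1+cL)^N .
\end{equation}

By the rules of section~\ref{s2}, $(\phi,TQ(s)f)=\langle U_X\rangle$, where $X$ is the first of the matrices
\begin{equation}
X=\begin{bmatrix}\phi b&c\phi\\ b&\phi b-s\end{bmatrix},\qquad
G=\begin{bmatrix}1&0\\ a&1\end{bmatrix},\qquad
Y=\begin{bmatrix}\phi(b+ca)&c\phi\\ 0&\phi(b-ca)-s\end{bmatrix}.
\end{equation}
The scalar part $\phi b$ of $X$ comes from the factor $e^{\int\phi\Psi}$. Multiplying out, and using $a'+b=sa$, we find
\begin{equation}
G'+XG-GY=\begin{bmatrix}0&0\\ \phi\bigl([a,a']-ca^2\bigr)&0\end{bmatrix},
\end{equation}
which vanishes by \eqref{rel}. The matrix $U_Y$ is triangular. Since $b\pm ca=(s\pm c)a-a'$, its diagonal entries have the brackets $(\phi,Q(s+c)f)$ and $e^{-s(\beta-\alpha)}(\phi,Q(s-c)f)$. In the box \eqref{trace} therefore gives Baxter's equation on $\cD$:
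\begin{equation}\label{TQ}
e^{-i\lambda L/2}\tau(\lambda)\,Q(s)=Q(s+c)+e^{-sL}Q(s-c).
\end{equation}

On the line \eqref{gauge} gives $\langle(U_X)_{11}\rangle=\langle(U_Y)_{11}\rangle-\langle(U_Y)_{12}\,a(\beta)\rangle$. Here
\begin{equation}
(U_Y)_{12}=c\int_\alpha^\beta dx\,\phi(x)\,e^{-s(\beta-x)}\,U_{\phi(b+ca)}(\alpha,x)\,U_{\phi(b-ca)}(x,\beta).
\end{equation}
Since $\phi$ has compact support and $f$ has bounded derivatives, the last bracket is $O(e^{-s\beta})$. Letting $\beta\to\infty$ we obtain
\begin{equation}\label{AQ}
A(\lambda)\,Q(s)=Q(s+c).
\end{equation}
On a Bethe function $Q(s)$ is the number $\prod_j(s-ik_j)$. So \eqref{TQ} and \eqref{AQ} also yield the usual eigenvalues of $\tau(\lambda)$ and $A(\lambda)$.

\section{Asymptotic expansion and normal ordering}\label{s5}

Let $q(s)$ be the formal expansion of $1/Q(s)$, truncated after the term in $s^{-N-K}$. Its coefficients are symmetric polynomials in the $d_j$, so $q(s)f\in\cD$. Also $Q(s)q(s)f=f+O(s^{-K-1})$ in the supremum norm. Apply \eqref{AQ} to $q(s)f$, and use \eqref{bound} on the error:
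\begin{equation}
A(\lambda)f=Q(s+c)\,q(s)f+O(s^{-K-1}).
\end{equation}
The same holds for $e^{-i\lambda L/2}\tau(\lambda)$, since the last term of \eqref{TQ} is exponentially small. As $K$ is arbitrary, both operators have the uniform expansion
\begin{equation}\label{ratio}
\frac{Q(s+c)}{Q(s)}=\prod_j\Bigl(1+\frac cs+\frac{c\,d_j}{s^2}+\frac{c\,d_j^2}{s^3}+\cdots\Bigr)=1+\sum_{m\ge0}\frac{B_m}{s^{m+1}},
\end{equation}
and $A_m=(-i)^{m+1}B_m$. The boundary layer terms which ref.~\cite{DK} exhibits for an unrestricted function thus cancel on $\cD$. Multiplying out and using (A),
\begin{align}
B_0&=cN,\qquad B_1=cH_1+c^2\tbinom N2,\qquad B_2=-cH_2+c^2(N-1)H_1+c^3\tbinom N3,\nonumber\\
B_3&=cH_3+c^2\bigl(J_2-(N-1)H_2\bigr)+c^3\tbinom{N-1}2H_1+c^4\tbinom N4 .\label{Bm}
\end{align}
With $J_2=\frac12(H_1^2+H_2)$ this is \eqref{Am}. The logarithm of \eqref{ratio} is
\begin{equation}
\sum_{m\ge1}\frac1{ms^m}\sum_j\bigl(d_j^m-(d_j-c)^m\bigr),
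\end{equation}
which produces the power sums one at a time. For instance, the coefficient of $s^{-5}$ is $cH_4-2c^2H_3-2c^3H_2-c^4H_1+\frac15c^5N$. This proves (C).

The classical trace identities \cite{FT} state that
\begin{equation}\label{logcl}
\log A^\cl\sim c\bigl(s^{-1}H_0^\cl+s^{-2}H_1^\cl-s^{-3}H_2^\cl+s^{-4}H_3^\cl+s^{-5}H_4^\cl+\cdots\bigr),
\end{equation}
and likewise for $e^{-i\lambda L/2}\tau^\cl$ in the box. The series is that of $c\int\bar\psi w$, where $sw-w_x=\psi-c\bar\psi w^2$. Exponentiating, and omitting the superscripts on the right, we have $B_0^\cl=cH_0$ and
\begin{align}
B_1^\cl&=cH_1+\tfrac{c^2}2H_0^2,\qquad B_2^\cl=-cH_2+c^2H_0H_1+\tfrac{c^3}6H_0^3,\nonumber\\
B_3^\cl&=cH_3+c^2\bigl(\tfrac12H_1^2-H_0H_2\bigr)+\tfrac{c^3}2H_0^2H_1+\tfrac{c^4}{24}H_0^4 .
\end{align}
Inside normal ordering, $r$ factors $H_0^\cl$ multiply an $m$-body operator by $r!\binom{N-m}{r}$, since they count particles on which it does not act. Together with (B), this matches \eqref{Bm} term by term, apart from the $c^2$ term of $B_3$. There we need
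\begin{equation}
\no{(H_1^\cl)^2}=\sum_{j\ne k}\partial_j\partial_k=2J_2-V,\qquad
\no{H_0^\cl H_2^\cl}=(N-1)(H_2-V)+(N-2)V .
\end{equation}
Hence $\no{B_3^\cl}=B_3+c^2(V-\frac12V)$. Since $A_3=B_3$, this is \eqref{corr}, and (D) is proved.

The sign is easily checked for two particles. Apart from $cH_3$, the operator $\no{B_3^\cl}$ is then $c^2(\partial_1^2+\partial_2^2+\partial_1\partial_2)$, whereas $B_3$ is $c^2(J_2-H_2)=c^2(\partial_1^2+\partial_2^2+\partial_1\partial_2-c\,\delta_{12})$.

\section{Conclusions}\label{s6}

The results of Davies and Korepin follow from the product rule \eqref{prod} and the relations \eqref{rel}. An exponential $G$ gives the operators $J_n$, a polynomial $G$ gives the second quantised densities, and a triangular $G$ gives the transfer matrix. The argument is the same for every particle number, and takes place in the continuum throughout. It shows that the Bethe Ansatz and the QISM have the same conserved operators to all orders. It also locates the two failures of normal ordering: a product $\Psi_x^2$ which must be split in $H_4$, and a finite contact term in $A_3$. We have not examined the second quantised densities beyond $H_4$, on which ref.~\cite{DK} remarks in passing.

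\begin{thebibliography}{99}

\bibitem{LL} E. H. Lieb and W. Liniger, Phys. Rev. \textbf{130}, 1605 (1963).

\bibitem{KBI} V. E. Korepin, N. M. Bogoliubov and A. G. Izergin, \emph{Quantum Inverse Scattering Method and Correlation Functions} (Cambridge University Press, 1993).

\bibitem{G85} E. Gutkin, Ann. Inst. H. Poincar\'e, Anal. Non Lin\'eaire \textbf{2}, 67 (1985).

\bibitem{G88} E. Gutkin, Phys. Rep. \textbf{167}, 1 (1988).

\bibitem{DK} B. Davies and V. E. Korepin, \emph{Higher conservation laws for the quantum non-linear Schr\"odinger equation}, preprint CMA-R33-89 (1989), arXiv:1109.6604.

\bibitem{Gaudin} M. Gaudin, \emph{La fonction d'onde de Bethe} (Masson, Paris, 1983).

\bibitem{D90} B. Davies, Physica A \textbf{167}, 433 (1990).

\bibitem{ODML} M. Olshanii, V. Dunjko, A. Minguzzi and G. Lang, \emph{A connection between non-local one-body and local three-body correlations of the Lieb-Liniger model}, arXiv:1705.02100.

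\bibitem{DH} B. Doyon and F. H\"ubner, \emph{Towards an ab initio derivation of generalised hydrodynamics from a gas of interacting wave packets}, arXiv:2307.09307.

\bibitem{BD} N. Belousov and S. Derkachov, \emph{Q-operator for the quantum NLS model}, arXiv:1812.10043.

\bibitem{Ts} A. A. Tsvetkov, Theor. Math. Phys. \textbf{47}, 302 (1981).

\bibitem{Baxter} R. J. Baxter, Ann. Phys. (N.Y.) \textbf{70}, 193 (1972).

\bibitem{PG} V. Pasquier and M. Gaudin, J. Phys. A \textbf{25}, 5243 (1992).

\bibitem{AL} F. C. Alcaraz and M. J. Lazo, J. Phys. A \textbf{37}, 4149 (2004).

\bibitem{VC} F. Verstraete and J. I. Cirac, Phys. Rev. Lett. \textbf{104}, 190405 (2010).

\bibitem{MK} I. Maruyama and H. Katsura, \emph{Continuous matrix product ansatz for the one-dimensional Bose gas with point interaction}, arXiv:1003.5463.

\bibitem{FT} L. D. Faddeev and L. A. Takhtajan, \emph{Hamiltonian Methods in the Theory of Solitons} (Springer, 1987).

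\end{thebibliography}

\end{document}
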